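\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Tilings of Benzels via Hooks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Defant, Li, Propp, and Young determined the number of tilings of every benzel by left stones and two kinds of bones, settling two conjectures of Propp. We give a short, self-contained proof of their theorem. We slice the benzel into nested hooks and count the tiles that pass from each hook to the next. The resulting one-line recurrence either rules out all tilings or lists them. No use is made of cores, quotients, the abacus bijection, or the Conway--Lagarias invariant.
\end{abstract}

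\maketitle

\section{Introduction}\label{SecIntro}

Conway and Lagarias \cite{CL} used combinatorial group theory to find an invariant that governs tilings of regions in the hexagonal grid by three-cell tiles. Thurston \cite{Thurston} gave a geometric account of their method, and Lagarias and Romano \cite{LR} obtained an exact count for a family of triangular regions. Propp \cite{Propp} later introduced a two-parameter family of regions whose tilings appeared to obey many product formulas. This note concerns the first two of his conjectured formulas.

Let $\omega=e^{2\pi i/3}$. Tile $\mathbb C$ by regular hexagons of side length $1$, called \emph{cells}, so that three of them are centered at $1,\omega,\omega^2$. For integers $a,b$ with $2\le a\le 2b$ and $2\le b\le 2a$, the \emph{$(a,b)$-benzel} consists of the cells contained in the hexagon with vertices $\omega^k(a\omega+b)$ and $-\omega^k(a+b\omega)$, where $k=0,1,2$. A \emph{right stone} is a translate of the union of the cells centered at $1,\omega,\omega^2$, and a \emph{left stone} is a right stone turned through $180^\circ$. A \emph{bone} consists of three consecutive cells in a line; it is \emph{vertical}, \emph{rising}, or \emph{falling} according to the direction of that line.

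Our subject is the following theorem of Defant, Li, Propp, and Young, which answers \cite[Problems 2 and 3]{Propp}.

\begin{theorem}[{\cite[Theorem 1.2]{DLPY}}]\label{thm:main}
Suppose $2\le a\le b\le 2a$. The number of tilings of the $(a,b)$-benzel by left stones, rising bones, and falling bones is $(2n)!!=2^nn!$ if $(a,b)$ equals $(3n,3n)$ or $(3n+1,3n+2)$ for some integer $n$, and it is $0$ in all other cases.
\end{theorem}

The same article contains two companion results. They play no part in our proof of Theorem~\ref{thm:main}, but we reprove them at the end since it takes little extra effort.

\begin{theorem}[{\cite[Theorem 1.1]{DLPY}}]\label{thm:one}
If $a+b\equiv1\pmod 3$, then the $(a,b)$-benzel has exactly one tiling by stones and bones of all five kinds, and every tile in it is a right stone.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{DLPY}}]\label{thm:right}
Suppose $2\le a\le b\le 2a$. The number of tilings of the $(a,b)$-benzel by right stones, rising bones, and falling bones is $1$ if $b=2a$ or $a+b\equiv1\pmod3$, and it is $0$ if $b<2a$ and $a+b\equiv0\pmod 3$.
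\end{theorem}

When $3\mid a+b$, the proof of Theorem~\ref{thm:main} in \cite{DLPY} embeds the benzel in a Young diagram, uses cores and quotients to tile the complement, and restricts the positions of tiles by means of the abacus bijection and a map called compression. It then treats the families $b-a\geq2$, $b-a=0$, and $b-a=1$ separately, the last two with the help of lemmas on forced tilings. When $3\nmid a+b$, it relies on the Conway--Lagarias invariant and on the values of this invariant for benzels \cite{KP}. Defant, Foster, Li, Propp, and Young \cite{DFLPY} subsequently freed compression from the abacus and used it to solve more of Propp's problems, and Byun, Ciucu, and Lee \cite{BCL} solved four others. We know of no second proof of Theorem~\ref{thm:main}.

Our proof stays inside the benzel. When $3\nmid a+b$, the highest or the lowest cell of the central column has to lie in a right stone. When $3\mid a+b$, we cut the whole benzel into hooks and use a single recurrence, \eqref{eq:rec}, for all three families.

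Several ingredients are borrowed. The view of the tiles as ribbons, and the names ``mountain'' and ``valley,'' follow \cite{DLPY}. Lemma~\ref{lem:columns} and the pairing of cells into dominoes are the observations behind compression in \cite[Section 3]{DFLPY}, where the column count is credited to Pak \cite{Pak}. Our first $2n$ hooks, taken two at a time, form the V-shaped regions that supply the factors $2,4,\dots,2n$ in \cite{DLPY}, and \eqref{eq:rec} refines the color counts used in \cite{DLPY,DFLPY} to separate those regions. What we add is the explicit hook decomposition of the entire benzel, which replaces the embedding and the forced-tiling lemmas, together with the arguments that replace the Conway--Lagarias invariant. Every fact we use is proved below.

Section~\ref{SecCoordinates} introduces coordinates, and Section~\ref{SecColumns} locates the centers of the tiles. We prove Theorem~\ref{thm:main} in Section~\ref{SecLeft} and the two companion results in Section~\ref{SecRight}. Congruences with no stated modulus are modulo $3$.

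\section{Describing Benzels in Coordinates}\label{SecCoordinates}

Put
\[
p=2a-b,\qquad q=2b-a,\qquad c=a+b,
\]
so that $p,q\ge0$, $p+q=c$, and $p\equiv q\equiv -c$. Give the point $z\in\mathbb C$ the coordinates
\[
x=b-a-\tfrac{2}{\sqrt3}\operatorname{Im}z,\qquad y=2\operatorname{Re}z.
\]
This turns the picture through a right angle and rescales it. We name each cell by its center, and we call $x$ its \emph{column} and $y$ its \emph{height}. The cells are then the integer points $(x,y)$ with
\[
y\equiv2\pmod3,\qquad x+y\equiv c\pmod2,
\]
and the corners of the cell $(x,y)$ are $(x,y\pm2)$ and $(x\pm1,y\pm1)$. The bounding hexagon has vertices $(-p,\pm q)$, $(0,\pm c)$, $(q,\pm p)$, so it is given by $-p\le x\le q$ and $|x|+|y|\le c$. Hence the benzel is the set $B$ of cells satisfying
\begin{equation}\label{eq:B}
-p<x<q,\qquad |x|+|y|\le c-2.
\end{equation}

A vertical bone has the form $\{(x-2,y),(x,y),(x+2,y)\}$. The other four kinds of tiles are the \emph{ribbons}
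\[
\{(x-1,y\pm3),\ (x,y),\ (x+1,y\pm3)\},
\]
where the two signs are independent. We say that this ribbon is \emph{centered} at $(x,y)$. Two minus signs give a right stone, now called a \emph{mountain}. Two plus signs give a left stone, now called a \emph{valley}. Opposite signs give the rising and falling bones. Thus Theorem~\ref{thm:main} counts the ribbon tilings of $B$ that are \emph{mountainless}.

\section{Counting by Columns}\label{SecColumns}

\begin{lemma}\label{lem:columns}
Let $r$ be an integer, and let $R$ be a finite set of cells whose columns $x$ and $x+1$ have the same size whenever $x\equiv r$. In a ribbon tiling of $R$, no tile is centered in a column congruent to $r-1$.
\end{lemma}

\begin{proof}
If $t_x$ tiles are centered in column $x$, then that column has $t_{x-1}+t_x+t_{x+1}$ cells. The hypothesis therefore says that $t_{x-1}=t_{x+2}$ whenever $x\equiv r$. So $t$ is constant on the residue class of $r-1$, and the constant is $0$ because $R$ is finite.
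\end{proof}

\begin{corollary}\label{cor:centers}
Consider a ribbon tiling of $B$. If $c\equiv1$, then every tile is centered in a column divisible by $3$. If $c\not\equiv1$, then no tile is; consequently, a tile that meets one of the columns $3m+1$ and $3m+2$ meets both.
\end{corollary}

\begin{proof}
Suppose $-p<x<q$, and let $h=c-|x|$. The heights in column $x$ are those of the $h-1$ numbers $2-h,4-h,\dots,h-2$ that are congruent to $2$. This list cycles through the residues modulo $3$, and by symmetry the residues $1$ and $2$ occur equally often. Each therefore occurs a number of times equal to the integer nearest $(h-1)/3$. That is, column $x$ has $\lfloor(c-|x|)/3\rfloor$ cells. All columns outside the range $-p<x<q$ are empty.

If $c\equiv1$, then $p\equiv q\equiv2$, and it follows that columns $3m-1,3m,3m+1$ have the same size for every $m$. Apply Lemma~\ref{lem:columns} with $r=2$ and with $r=0$. If $c\not\equiv1$, then $p\equiv q\not\equiv2$, and it follows that columns $3m+1,3m+2$ have the same size for every $m$. Apply the lemma with $r=1$.
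\end{proof}

\section{Left Stones and Two Kinds of Bones}\label{SecLeft}

We first dispose of two of the three residue classes.

\begin{proposition}\label{prop:mountain}
If $c\not\equiv0$, then every ribbon tiling of $B$ contains a mountain.
\end{proposition}

\begin{proof}
Here $p,q>0$. If $c\equiv1$, then $(0,c-2)$ is the highest cell of $B$. By Corollary~\ref{cor:centers}, it is the center of its tile, so that tile is a mountain.

If $c\equiv2$, then $(0,4-c)$ belongs to $B$, and no cell of $B$ is lower. By Corollary~\ref{cor:centers}, it is an end of its tile $T$. Say $T$ occupies columns $0,1,2$, the other case being the mirror image. Then $T$ contains $(1,7-c)$. Also $q>2$, so $(2,4-c)\in B$. The tile containing $(2,4-c)$ meets column $1$ by the same corollary, and it can do so only at $(1,7-c)$. Hence that tile is $T$, and $T$ is a mountain.
\end{proof}

From now until the end of this section, assume $a\le b$ and $c\equiv0$. Write
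\[
(a,b)=(3n+d,\ 3n+2d)\qquad\text{with } n,d\ge0,
\]
so that $p=3n$, $q=3n+3d$, and $c=6n+3d$. We must find $(2n)!!$ mountainless tilings if $d\le1$ and none if $d\ge2$.

Every cell $(x,y)$ satisfies
\[
y=c-4+3|x|-6j
\]
for a unique integer $j$. The cells of $B$ with a given value of $j$ form the \emph{hook} $H_j$; see Figure~\ref{fig:hooks}. A hook has at most one cell in each column, so we may regard it as a set of integers $x$. Substituting for $y$ in \eqref{eq:B}, we find that $H_j$ is given by
\begin{equation}\label{eq:hook}
-3n<x<3n+3d,\qquad 3(j+1-2n-d)\le|x|\le\left\lfloor\tfrac{3j+1}{2}\right\rfloor.
\end{equation}
In particular, $H_j$ is empty for $j<0$.

\begin{figure}[ht]
\[
\begin{array}{cccccccccccccc}
 & & &1& &0& &1& & & & & & \\
3& &2& &1& &1& &2& &3& & & \\
 &3& &2& &1& &2& &3& &4& &5\\
4& &3& &2& &2& &3& &4& &5& \\
 &4& &3& &2& &3& &4& &5& &6\\
5& &4& &3& &3& &4& &5& &6& \\
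 &5& &4& &3& &4& &5& &6& & \\
 & &5& &4& &4& &5& & & & & \\
 & & & & &4& & & & & & & &
\end{array}
\]
\caption{The $(7,8)$-benzel, for which $n=2$ and $d=1$, with the cells of $H_j$ labeled $j$. The columns run from $x=-5$ to $x=8$.}\label{fig:hooks}
\end{figure}

The last bound in \eqref{eq:hook} is never congruent to $1$, and the other three are multiples of $3$. Hence a hook contains $3m+1$ if and only if it contains $3m+2$. We call such a pair of cells in a hook a \emph{domino}, and we call a cell in a column divisible by $3$ a \emph{single}. The dominoes and singles partition $B$.

\begin{lemma}\label{lem:tiles}
In a mountainless tiling of $B$, each tile consists of a domino and a single. If the domino is in $H_j$, then either the tile lies in $H_j$, or it is the unique valley formed by this domino and a single of $H_{j-1}$.
\end{lemma}

\begin{proof}
Consider the cells of $B$ in columns $3m+1$ and $3m+2$, joining two of them when their heights differ by $3$. This graph is a subgraph of a path, so it has at most one perfect matching. The dominoes give one perfect matching, and by Corollary~\ref{cor:centers} the tiles give one too. Thus each tile is a domino together with a single.

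A domino of $H_j$ to the right of column $0$ has the form $\{(x,y),(x+1,y+3)\}$ with $x\geq 1$. There are four ways to complete it to a ribbon. The cells $(x-1,y-3)$ and $(x+2,y+6)$ continue the hook. The cell $(x-1,y+3)$ has hook index $j-1$ and gives a valley. The cell $(x+2,y)$ gives a mountain, which is forbidden. The left side is the mirror image.
\end{proof}

Let $e_j$ be the number of singles in $H_j$ minus the number of dominoes in $H_j$. Given a mountainless tiling, let $v_j$ be the number of tiles with their domino in $H_j$ and their single in $H_{j-1}$. The tiles lying inside $H_j$ use all but $v_j$ of its dominoes and all but $v_{j+1}$ of its singles, and they use equally many of each. Therefore
\begin{equation}\label{eq:rec}
v_{j+1}=v_j+e_j,\qquad v_0=0.
\end{equation}
It remains to read off the numbers $e_j$. All intervals below are intervals of integers, possibly empty, and the length of an interval is its number of elements.

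\begin{lemma}\label{lem:hooks}
The hooks have the following shapes.
\begin{enumerate}
\item[(i)] For $1\le m\le n$, we have $H_{2m-2}=[3-3m,3m-3]$ and $H_{2m-1}=[1-3m,3m-1]$. Thus $e_{2m-2}=1$ and $e_{2m-1}=-1$, and $H_{2m-1}$ contains $2m$ dominoes.
\item[(ii)] If $d\ge2$, then $H_{2n}=(-3n,3n]$ and $H_{2n+1}=(-3n,3n+2]$. Thus $e_{2n}=0$ and $e_{2n+1}=-1$.
\item[(iii)] If $d\le1$ and $j\ge2n$, then $H_j$ is a disjoint union of intervals whose lengths are divisible by $3$. Thus $e_j=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j<2n+d$, the lower bound on $|x|$ in \eqref{eq:hook} is vacuous. This gives (i) and (ii), as well as $H_{2n}=(-3n,3n]$ when $d=1$. In the remaining cases of (iii), the integer $k=j+1-2n-d$ is positive, and $\lfloor(3j+1)/2\rfloor\ge3n+2d\ge3n+3d-1$. So the upper bound on $|x|$ is redundant, and $H_j=(-3n,-3k]\cup[3k,3n+3d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
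By Proposition~\ref{prop:mountain}, we may assume $c\equiv0$. For any mountainless tiling, \eqref{eq:rec} and Lemma~\ref{lem:hooks}(i) give
\[
(v_0,v_1,\dots,v_{2n})=(0,1,0,1,\dots,1,0).
\]
If $d\ge2$, then Lemma~\ref{lem:hooks}(ii) gives $v_{2n+2}=-1$. This is impossible, so there are no such tilings.

Suppose $d\le1$. Then $v_j=0$ for all $j\ge2n$ by Lemma~\ref{lem:hooks}(iii). So for each $m=1,\dots,n$, exactly one valley joins a domino of $H_{2m-1}$ to a single of $H_{2m-2}$, and every other tile consists of three consecutive cells of one hook. These $n$ valleys determine the tiling, because an interval can be cut into consecutive triples in at most one way.

Conversely, choose for each $m$ any one of the $2m$ dominoes of $H_{2m-1}$. The single that completes its valley is in one of the columns $0,\pm3,\dots,\pm(3m-3)$, so it does belong to $H_{2m-2}$. Removing this single from $[3-3m,3m-3]$ and the domino from $[1-3m,3m-1]$ leaves intervals whose lengths are divisible by $3$. The later hooks already consist of such intervals. Cut all of these intervals into consecutive triples. Each triple is a ribbon, and it is not a mountain because height is a convex function of $x$ along a hook. Every choice therefore extends to exactly one mountainless tiling, and the number of tilings is $2\cdot4\cdots(2n)=(2n)!!$.
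\end{proof}

\section{Tilings with Right Stones}\label{SecRight}

Theorem~\ref{thm:one} allows vertical bones, so Section~\ref{SecColumns} does not apply to it. We use a weighting of the cells instead.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Call a mountain \emph{standard} if it is centered in a column divisible by $3$. The standard mountains partition the set of all cells. On any one of them, each of the four functions $\pm x\pm y$ takes values $M-4,M-2,M$ with $M\equiv c-2\pmod6$. Since also $p\equiv q\equiv2$, the conditions \eqref{eq:B} hold for all three of its cells or for none. So the standard mountains contained in $B$ tile $B$.

Give the cell $(x,y)$ the weight $2y$, $3x-y$, or $-3x-y$ according as $x\equiv0$, $1$, or $2$. Any stone or bone consists of cells $(x_i,y_i)$ with $x_i\equiv i$ for $i=0,1,2$, so its total weight is
\[
(y_0-y_1)+(y_0-y_2)+3(x_1-x_2).
\]
For a ribbon centered in a column divisible by $3$, this is at most $3+3+6=12$, with equality only for a mountain. For any other ribbon, $x_1-x_2=-1$, and the weight is at most $3+6-3=6$. For a vertical bone, the heights are equal and $x_1-x_2\in\{2,-4\}$, so the weight is again at most $6$. The standard tiling shows that $B$ has weight $12\cdot|B|/3$. Hence every tile in every tiling has weight $12$ and is a standard mountain.
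\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:right}]
The case $c\equiv1$ follows from Theorem~\ref{thm:one}. So does the case $b=2a$, because the $(a,2a)$-benzel equals the $(a,2a-2)$-benzel, as noted in \cite{Propp}. Indeed, in the coordinates of the former, the two regions are
\[
\{0<x<3a,\ x+|y|\le3a-2\}\quad\text{and}\quad\{0<x<3a-2,\ |x-2|+|y|\le3a-4\},
\]
and these contain the same cells since $3\nmid y$ and $x+y\equiv3a\pmod2$.

Finally, suppose $c\equiv0$ and $b<2a$. Then $(0,c-4)$ belongs to $B$, and no cell of $B$ is higher. The second paragraph of the proof of Proposition~\ref{prop:mountain}, with all heights negated, shows that this cell lies in a valley in every ribbon tiling. So no tiling uses only right stones, rising bones, and falling bones.
\end{proof}

\end{document}
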